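# An entropy proof of LAN, LAQ and LAMN for the discretely observed Cox–Ingersoll–Ross process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Alaya, Kebaier and Tran used Malliavin calculus to prove that a Cox–Ingersoll–Ross process observed at high frequency is locally asymptotically normal, quadratic or mixed normal in the subcritical, critical or supercritical case. We give one short proof of all three results. Jensen's inequality bounds the relative entropy of one transition from below by an explicit function of two conditional means. Summing this bound recovers, in the limit, the relative entropy of the whole path. This forces the discrete and continuous log-likelihood ratios to agree asymptotically. The proof needs only the strict Feller condition, and it removes the restrictions on the mesh in the two non-ergodic cases.

## 1. The result

Fix $x_0>0$, $a>\sigma>0$ and $b\in\mathbb R$. Let $P$ be the law of the solution of

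$$dX_t=(a-bX_t)\,dt+\sqrt{2\sigma X_t}\,dB_t,\qquad X_0=x_0. \tag{1}$$

Expectations and stochastic limits refer to $P$. We observe the *sample* $(X_{k\Delta})_{0\le k\le n}$, where

$$\Delta=\Delta_n\to0,\qquad T=n\Delta_n\to\infty .$$

The local scales are

$$(\varphi,\psi)=\begin{cases}(T^{-1/2},\ T^{-1/2}),& b>0,\\ ((\log T)^{-1/2},\ T^{-1}),& b=0,\\ (e^{bT/2},\ e^{bT/2}),& b<0.\end{cases}$$

Let $z_n=(u_n,v_n)\to z=(u,v)$ in $\mathbb R^2$. Let $P'$ be the law of (1) with parameters

$$a'=a+u_n\varphi,\qquad b'=b+v_n\psi .$$

We take $n$ large enough that $a'>\sigma$ and $T>1$. Write $\ell_n$ for the likelihood ratio $dP'/dP$ of the sample, and $L_n$ for that of the whole path $(X_t)_{t\le T}$.

**Theorem.** *Under these assumptions,*

$$E\,|\log \ell_n-\log L_n|\to0, \tag{A}$$

*and*

$$\log\ell_n\ \xrightarrow{\ d\ }\ z^\top U-\tfrac12z^\top Iz,\qquad\text{with}\quad E\,e^{z^\top U-\frac12z^\top Iz}=1. \tag{B}$$

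*The pair $(U,I)$ is as follows. Below, $G$ is a standard normal variable independent of $R$ and $W$.*

1. *(LAN) If $b>0$, then*
$$I=\frac1{2\sigma}\begin{pmatrix}\frac b{a-\sigma}&-1\\-1&\frac ab\end{pmatrix},\qquad U\sim\mathcal N(0,I).$$

2. *(LAQ) If $b=0$, let $R$ solve $dR_t=a\,dt+\sqrt{2\sigma R_t}\,dB_t$ with $R_0=0$. Then*
$$I=\frac1{2\sigma}\begin{pmatrix}\frac1{a-\sigma}&0\\0&\int_0^1R_t\,dt\end{pmatrix},\qquad U=\Big(\frac G{\sqrt{2\sigma(a-\sigma)}},\ \frac{a-R_1}{2\sigma}\Big).$$

3. *(LAMN for $b$) If $b<0$, let $W$ be the value at time $1/|b|$ of the solution of the same equation started from $x_0$. Then*
$$I=\begin{pmatrix}0&0\\0&\frac W{2\sigma|b|}\end{pmatrix},\qquad U=\Big(0,\ \sqrt{\tfrac W{2\sigma|b|}}\;G\Big).$$

### Previous results

Ben Alaya, Kebaier and Tran [3, Theorems 2.1, 2.2 and 2.4] proved (B) for $z_n=z$, with $u=0$ in case 3. They assume

- $a/\sigma>(11+\sqrt{89})/2\approx10.22$ in all cases;
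- $n\Delta_n^3\to0$ in case 2;
- $\Delta_n^2e^{-bn\Delta_n}\to0$ in case 3.

Following Gobet [6], they represent the transition scores by Skorohod integrals and estimate the resulting remainders.

Ning [10] recently gave a much shorter proof of case 1, for all $a>\sigma$. It has two stages.

- The continuous score is approximated in $L^2$ by a function of the sample. This uses a smooth cutoff near zero (unnecessary when $a>2\sigma$), an Itô primitive, semigroup centering, and quoted bounds on moments of orders $2$ and $-1-\eta$.
- The approximation is transferred to likelihood ratios by truncation and uniform integrability, in the manner of Le Cam and Yang [9].

Ning and Shimizu [11] apply the same method to ergodic CKLS diffusions. Neither paper treats cases 2 and 3.

The limit theory for continuous observation is known. See Overbeck [12], Ben Alaya and Kebaier [2], Barczy and Pap [1], and Benke and Pap [4].

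### What is new

The main contribution is the proof of (A) in Section 3. As in [10], we compare the sample with the path, but neither of the two stages above is needed. We never approximate the score. We compare two numbers, the relative entropies of the path and of the sample, using the closed-form inequality (8). The only moments to be controlled are $EX_t$ and $EX_t^{-1}$, which already appear in the Fisher information. The same argument covers all three signs of $b$.

The theorem contains the main results of [3], including Corollary 2.3 there (take $u=0$ or $v=0$). In case 1 the range $a>\sigma$ is due to Ning. In cases 2 and 3, the extension to $a>\sigma$ with no restriction on the rate of $\Delta_n$ is, to my knowledge, new.

The underlying principles are classical. That sufficiency amounts to losing no relative entropy is due to Kullback and Leibler [8]. Bounding relative entropy by a moment generating function is Kullback's inequality, the easy half of the Donsker–Varadhan formula. For completeness, Section 4 also proves the known continuous-time limits.

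## 2. Preliminaries

We use two standard facts about (1), together with textbook stochastic calculus [7].

**The transition law.** The solution is a strictly positive Markov process whose transitions are scaled noncentral chi-square laws [5]. Put $\nu=a/\sigma>1$ and $\gamma_t=\int_0^te^{-bs}ds$. From a starting point $x\ge0$, the mean of $X_t$ is $xe^{-bt}+a\gamma_t$, and

$$E_x\,e^{-\lambda X_t}=(1+\lambda\sigma\gamma_t)^{-\nu}\exp\Big(-\frac{\lambda xe^{-bt}}{1+\lambda\sigma\gamma_t}\Big)\qquad\text{whenever }1+\lambda\sigma\gamma_t>0. \tag{2}$$

**Girsanov's formula.** The laws $P$ and $P'$ are equivalent on $[0,T]$, and

$$\log L_n=\int_0^Th(X_t)\,dB_t-\frac12\int_0^Th(X_t)^2dt,\qquad h(x)=\frac{u_n\varphi-v_n\psi x}{\sqrt{2\sigma x}}. \tag{3}$$

See [1, Lemma 3.1]. One obtains this by applying Girsanov's theorem up to the exit time from $(1/j,j)$ and letting $j\to\infty$, since these exit times tend to infinity under both laws.

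We next read off the moments of order $\pm1$ from (2). Write $\mu_t=EX_t=x_0e^{-bt}+a\gamma_t$, and note that $\inf_t\mu_t>0$. Inserting $e^{-q}\le(1+q/\nu)^{-\nu}$, $q\ge0$, into (2) gives $Ee^{-\lambda X_t}\le(1+\lambda\mu_t/\nu)^{-\nu}$ for $\lambda\ge0$. Integrating over $\lambda$ gives

$$EX_t^{-1}\le\frac a{(a-\sigma)\mu_t}. \tag{4}$$

Define the step process $Y_t=X_{k\Delta}+a\Delta$ for $k\Delta\le t<(k+1)\Delta$.

**Lemma 1.** *For $Z=X$ and for $Z=Y$, the vector*

$$\Big(\varphi^2\int_0^TEZ_t^{-1}\,dt,\quad \varphi\psi T,\quad \psi^2\int_0^TEZ_t\,dt\Big) \tag{5}$$

*converges to the same finite limit.*

*Proof.* Suppose first that $b\ge0$. Let $t\to\infty$ and $\delta\to0$, with $\delta\ge0$. By (2) and dominated convergence,

$$E\frac{\gamma_t}{X_t+\delta}=\int_0^\infty(1+\sigma\lambda)^{-\nu}\exp\Big[-\frac\lambda{\gamma_t}\Big(\delta+\frac{x_0e^{-bt}}{1+\sigma\lambda}\Big)\Big]d\lambda\ \longrightarrow\ \frac1{a-\sigma}.$$

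Use this with $\delta=0$ and $\delta=a\Delta$, use (4) when $b<0$, and use the formula for $\mu_t$. For both choices of $Z$ we obtain the two middle columns below, as $t$ and $n$ tend to infinity independently.

| | $EZ_t^{-1}$ | $EZ_t$ | limit of (5) |
|---|---|---|---|
| $b>0$ | $\to \frac b{a-\sigma}$ | $\to \frac ab$ | $\big(\frac b{a-\sigma},\,1,\,\frac ab\big)$ |
| $b=0$ | $\sim\frac1{(a-\sigma)t}$ | $\sim at$ | $\big(\frac1{a-\sigma},\,0,\,\frac a2\big)$ |
| $b<0$ | $O(1)$ | $\sim(x_0-\frac ab)e^{-bt}$ | $\big(0,\,0,\,\frac{a-bx_0}{b^2}\big)$ |

On bounded time intervals both expectations are bounded uniformly in $n$, by (4) and the formula for $\mu_t$. Since $\varphi,\psi\to0$, such intervals do not contribute to the limit. Integration gives the last column. ∎

## 3. Sampling loses no entropy: proof of (A)

**Step 1: reduction to two numbers.** The relative entropies of the path and of the sample are

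$$K_n=-E\log L_n,\qquad \widehat K_n=-E\log\ell_n .$$

By (4), the stochastic integral in (3) is square integrable and centered. Hence

$$K_n=\frac1{4\sigma}\int_0^TE\,\frac{(u_n\varphi-v_n\psi X_t)^2}{X_t}\,dt. \tag{6}$$

We have $\ell_n=E[L_n\mid\text{sample}]$. So $E[\log L_n\mid\text{sample}]\le\log\ell_n\le\ell_n$, and $\log\ell_n$ is integrable. Moreover $D_n=\log(L_n/\ell_n)$ satisfies $Ee^{D_n}=1$. Therefore

$$E\big[e^{D_n}-1-D_n\big]=K_n-\widehat K_n. \tag{7}$$

The function $e^d-1-d$ is nonnegative. For each $\eta>0$ there is a constant $C_\eta$ with $|d|\le\eta+C_\eta(e^d-1-d)$ for all real $d$. Thus (A) follows once we show that $\limsup\,(K_n-\widehat K_n)\le0$.

**Step 2: one transition.** Let $p_x$ and $p'_x$ be the transition laws from $x>0$ over time $\Delta$, for the parameters $(a,b)$ and $(a',b')$. Put $\gamma=\int_0^\Delta e^{-bs}ds$ and $\gamma'=\int_0^\Delta e^{-b's}ds$. The two means are

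$$m=xe^{-b\Delta}+a\gamma,\qquad m'=xe^{-b'\Delta}+a'\gamma'.$$

**Lemma 2.** *The relative entropy $\kappa(x)=\int\log(dp_x/dp'_x)\,dp_x$ satisfies*

$$\kappa(x)\ \ge\ \frac{(\sqrt{m'}-\sqrt m\,)^2}{\sigma\gamma'}. \tag{8}$$

*Proof.* Let $\lambda$ be such that $r=1+\lambda\sigma\gamma'>0$. Apply Jensen's inequality, then (2), then $\log r\ge1-1/r=\lambda\sigma\gamma'/r$:

$$\begin{aligned}-\lambda m-\kappa(x)&=\int\log\Big(e^{-\lambda w}\frac{dp'_x}{dp_x}(w)\Big)\,p_x(dw)\ \le\ \log\int e^{-\lambda w}\,p'_x(dw)\\&=-\frac{a'}\sigma\log r-\frac{\lambda xe^{-b'\Delta}}r\ \le\ -\frac{\lambda m'}r .\end{aligned}$$

So $\kappa(x)\ge(r-1)(m'/r-m)/(\sigma\gamma')$ for every $r>0$. Take $r=\sqrt{m'/m}$. ∎

**Step 3: summation.** Put $y=x+a\Delta$. The numbers $e^{-b\Delta}$, $e^{-b'\Delta}$, $\gamma/\Delta$, $\gamma'/\Delta$ and $a'/a$ all tend to $1$. Hence $m/y\to1$ and $m'/y\to1$ uniformly in $x>0$.

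By the mean value theorem, $e^{-b\Delta}-e^{-b'\Delta}=\tilde v_n\psi\Delta$ with $\tilde v_n\to v$, and $\gamma'-\gamma=O(\psi\Delta^2)$. Since $\psi\le\varphi$, it follows that

$$m'-m=u_n\varphi\gamma'+a(\gamma'-\gamma)-\tilde v_n\psi\Delta\,(y-a\Delta)=\Delta\,(\tilde u_n\varphi-\tilde v_n\psi y),$$

where $\tilde u_n\to u$, and $\tilde u_n,\tilde v_n$ do not depend on $x$. Lemma 2 now gives, uniformly in $x$,

$$\kappa(x)\ \ge\ \frac{(m'-m)^2}{\sigma\gamma'(\sqrt{m'}+\sqrt m\,)^2}\ \ge\ (1-o(1))\,\frac\Delta{4\sigma}\,\frac{(\tilde u_n\varphi-\tilde v_n\psi y)^2}{y}.$$

Under both laws the sample is a Markov chain started at $x_0$. By the chain rule for relative entropy,

$$\widehat K_n=\sum_{k=0}^{n-1}E\,\kappa(X_{k\Delta})\ \ge\ \frac{1-o(1)}{4\sigma}\int_0^TE\,\frac{(\tilde u_n\varphi-\tilde v_n\psi Y_t)^2}{Y_t}\,dt. \tag{9}$$

Expand the squares in (6) and (9). By Lemma 1, the two right-hand sides have the same finite limit. Hence $\limsup\,(K_n-\widehat K_n)\le0$, which proves (A). ∎

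## 4. The continuous-time limit: proof of (B)

Put

$$A_t=\int_0^t\frac{ds}{X_s},\quad H_t=\int_0^tX_s\,ds,\quad N_t=\int_0^t\frac{dB_s}{\sqrt{X_s}},\quad M_t=\int_0^t\sqrt{X_s}\,dB_s .$$

Formula (3) reads $\log L_n=z_n^\top S_n-\frac12z_n^\top J_nz_n$, where

$$S_n=\frac1{\sqrt{2\sigma}}\begin{pmatrix}\varphi N_T\\-\psi M_T\end{pmatrix},\qquad J_n=\frac1{2\sigma}\begin{pmatrix}\varphi^2A_T&-\varphi\psi T\\-\varphi\psi T&\psi^2H_T\end{pmatrix}.$$

By (A), it suffices to prove that $(S_n,J_n)\to(U,I)$ in law and to check the mean-one identity in (B). In cases 1 and 3 that identity is the Gaussian moment generating function, applied conditionally on $I$. We check it for case 2 below.

Equation (1) and Itô's formula give

$$X_T=x_0+aT-bH_T+\sqrt{2\sigma}\,M_T, \tag{10}$$

$$\log X_T=\log x_0+(a-\sigma)A_T-bT+\sqrt{2\sigma}\,N_T. \tag{11}$$

By Lemma 1 and the Itô isometry, $\varphi N_T$ and $\psi M_T$ are bounded in $L^2$. By (4), both $X_T/\mu_T$ and its reciprocal have bounded means. Thus $\log X_T=\log\mu_T+O_P(1)$.

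We use the martingale central limit theorem in the following form. If a sequence of continuous local martingales starts at $0$ and their terminal brackets converge in probability to a constant $c$, then their terminal values converge in law to $\mathcal N(0,c)$. This follows from their representation as time-changed Brownian motions [7, §3.4].

### Case $b>0$

Dividing (10) and (11) by $T$ gives $H_T/T\to a/b$ and $A_T/T\to b/(a-\sigma)$ in probability. Thus $J_n\to I$. For each $\xi\in\mathbb R^2$, the variable $\xi^\top S_n$ is the terminal value of a continuous martingale with terminal bracket $\xi^\top J_n\xi$. Hence $S_n\to\mathcal N(0,I)$ in law.

### Case $b=0$

Dividing (11) by $\log T$ gives $\varphi^2A_T\to1/(a-\sigma)$ in probability. Hence $\varphi N_T\to G/\sqrt{a-\sigma}$ in law.

For the joint limit, split time at $\tau=T/\log T$. By (4),

$$\varphi^2E(N_T-N_\tau)^2\le\frac{\log(T/\tau)}{(a-\sigma)\log T}\to0 .$$

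Let $\widetilde X$ vanish on $[0,\tau]$ and solve $d\widetilde X_t=a\,dt+\sqrt{2\sigma\widetilde X_t}\,dB_t$ after $\tau$. It is a function of the increments of $B$ after $\tau$, so it is independent of $N_\tau$. Solutions of this equation driven by the same Brownian motion stay ordered [7, Proposition 5.2.18]. Thus $\widetilde X\le X$, and for every $t$,

$$E|X_t-\widetilde X_t|=EX_t-E\widetilde X_t\le x_0+a\tau=o(T).$$

Consequently,

$$\Big(\varphi N_T,\ \frac{X_T}T,\ \frac{H_T}{T^2}\Big)=\Big(\varphi N_\tau,\ \frac{\widetilde X_T}T,\ \frac1{T^2}\int_\tau^T\widetilde X_t\,dt\Big)+o_P(1).$$

By Brownian scaling, the process $s\mapsto\widetilde X_{\tau+s(T-\tau)}/(T-\tau)$ has the law of $R$. So the vector above converges in law to $\big(G/\sqrt{a-\sigma},\,R_1,\,\int_0^1R_t\,dt\big)$, with $G$ independent of $R$. By (10), the second coordinate of $S_n$ is $(x_0+aT-X_T)/(2\sigma T)$. Since $\varphi\psi T\to0$, we obtain $(S_n,J_n)\to(U,I)$ in law.

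For the mean-one identity, write $e^{z^\top U-z^\top Iz/2}$ as the product of two independent factors. The factor involving $G$ has mean one. The other is

$$\exp\Big(-\frac v{\sqrt{2\sigma}}\int_0^1\sqrt{R_t}\,dB_t-\frac{v^2}{4\sigma}\int_0^1R_t\,dt\Big).$$

Let $[s,s+\eta]\subset[0,1]$ with $\eta v^2<4$. Jensen's inequality and (2) give

$$E\exp\Big(\frac{v^2}{4\sigma}\int_s^{s+\eta}R_t\,dt\Big)\le\sup_{t\le1}E\,e^{\eta v^2R_t/(4\sigma)}=(1-\eta v^2/4)^{-\nu}<\infty.$$

So Novikov's condition holds on each interval of a finite partition of $[0,1]$. This factor therefore also has mean one [7, Corollary 3.5.14].

### Case $b<0$

By Lemma 1, the entries of $S_n$ and $J_n$ that contain $\varphi$ tend to $0$ in probability. Put

$$W_t=e^{bt}X_t=x_0+a\int_0^te^{bs}ds+\sqrt{2\sigma}\int_0^te^{bs}\,dM_s .$$

The martingale here is bounded in $L^2$, because $\int_0^\infty e^{2bs}\mu_s\,ds<\infty$. So $W_t$ converges in $L^2$ to a limit $W$. Replace $\lambda$ by $\lambda e^{bt}$ in (2) and use $e^{bt}\gamma_t\to1/|b|$. This shows that $W$ has the law stated in the theorem. Moreover,

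$$\psi^2H_T=\int_0^Te^{b(T-t)}W_t\,dt\to\frac W{|b|}\ \text{ in }L^1,\qquad \psi M_T=\int_0^Te^{b(T-t)/2}\sqrt{W_t}\,dB_t .$$

Let $\tau=T/2$ and $G_T=\int_\tau^Te^{b(T-t)/2}dB_t$. Then $G_T$ is centered Gaussian and independent of $W_\tau$, and its variance tends to $1/|b|$. By the Itô isometry and the inequality $(\sqrt x-\sqrt y)^2\le|x-y|$,

$$E\big(\psi M_T-\sqrt{W_\tau}\,G_T\big)^2\le\int_0^\tau e^{b(T-t)}EW_t\,dt+\int_\tau^Te^{b(T-t)}E|W_t-W_\tau|\,dt\to0 .$$

Hence $(-\psi M_T,\psi^2H_T)\to\big(\sqrt{W/|b|}\,G,\ W/|b|\big)$ in law, with $G$ standard normal and independent of $W$. So $(S_n,J_n)\to(U,I)$ in law, and the theorem is proved. ∎

**Remark (the expansion in Le Cam's form).** Statement (B) is the definition of LAN, LAQ and LAMN used in [3]. The proof also gives the stronger form with observable coefficients.

The entries of $S_n$ and $J_n$ are fixed linear combinations of the values of $z^\top S_n-\frac12z^\top J_nz$ at the five points $z=\pm(1,0)$, $\pm(0,1)$ and $(1,1)$. Replace these values by the corresponding values of $\log\ell_n$. By (A), this produces functions $\widehat S_n,\widehat J_n$ of the sample with $\widehat S_n-S_n\to0$ and $\widehat J_n-J_n\to0$ in $L^1$. In particular $(\widehat S_n,\widehat J_n)\to(U,I)$ in law. Applying (A) along convergent subsequences then gives, for every bounded sequence $z_n$,

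$$\log\ell_n=z_n^\top\widehat S_n-\tfrac12z_n^\top\widehat J_nz_n+o_P(1).$$
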